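\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Ker}{Ker}
\def\oo#1{\mathbin{{}_{(#1)}}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[On radical splitting in conformal algebras]{A short proof of the radical splitting theorem
for associative conformal algebras with a finite faithful representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kolesnikov and Kozlov determined which semisimple associative conformal algebras with
a finite faithful representation split in every extension with a nilpotent kernel.
We give a short proof of their theorem that uses no earlier vanishing theorem for
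Hochschild cohomology. The splittings are built from one eigenvalue lemma and
elementary row and column operations. All non-split extensions come from one
first-order deformation.
\end{abstract}

\maketitle

\section{Introduction}

Conformal algebras \cite{Kac} record the singular terms of operator product expansions.
The associative ones arise in representation theory: the conformal endomorphisms of a free
$\Bbbk[\partial]$-module of rank $n$ form an associative conformal algebra $\Cend_n$,
and its subalgebras have a finite faithful representation (FFR).
Kolesnikov \cite{Kol2006} proved that a semisimple algebra with a FFR is a finite direct sum
of current algebras $\Cur_n$ and algebras $\Cend_{n,Q}$, where $Q$ is a nondegenerate
polynomial matrix.

The analogue of the Wedderburn Principal Theorem was proved by Zelmanov \cite{Zelm2000}
for finite associative conformal algebras. For algebras with a FFR, it holds
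when the semisimple quotient is unital, but it may fail when this quotient is $\Cend_{1,x^2}$
\cite{Kol2007}. The full answer is due to Kolesnikov and Kozlov \cite[Theorem~6]{KK}.
A semisimple algebra with a FFR splits in every extension with a nilpotent kernel exactly when
each of its simple summands is $\Cur_n$ or $\Cend_n$, except for at most one summand
$\Cend_{n,Q}$ with $Q=\diag(1,\dots,1,x)$.

Their proof, the only one known to us, has several independent parts.
The second Hochschild cohomology of $\Cur_n$ and $\Cend_n$ vanishes by the work of
Dolguntseva \cite{Dolg2007,Dolg2009}, and that of $\Cend_{1,x}$ by the work of Kozlov \cite{Koz}.
For $\Cend_{n,Q}$, $n\ge 2$, the argument of \cite{KK} adds to Dolguntseva's theorem a
Gr\"obner--Shirshov basis and four successive normalizations of a cocycle.
The converse is obtained from several families of examples.
The later computation of the higher cohomology of $\Cend_n$ in \cite{AK}
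takes the case of degree two from \cite{Dolg2009}.

In this paper, we prove the whole theorem (Theorem~\ref{thm:main}) directly.
We quote only the list of semisimple algebras and the interpretation of
$\mathcal H^2$ in terms of extensions. There are three simplifications.
First, the algebras $\Cur_n$, $\Cend_n$, and $\Cend_{n,Q}$, $n\ge2$, are treated together:
we lift one idempotent, one row, and one column, and write the section by a formula.
No defining relations are needed.
Second, for $\Cend_{1,x}$ we find a correction of the lifted generator that removes
one eigencomponent of the error at a time. This avoids the analysis of
right multiplications in \cite{Koz}.
Third, the substitution $Q\mapsto Q+\varepsilon e_{ij}$ gives a non-split extension
in every remaining case.

Several ingredients are known, although we prove them here.
The lifting of conformal idempotents and the Peirce decomposition are due to Zelmanov
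\cite{Zelm2000,Zelm2003}. The view of a unital conformal algebra as an algebra with a derivation
is due to Retakh \cite{Ret}. The identity behind Lemma~\ref{lem:Euler} and the use of the
eigenvalues of $L_1$ come from \cite{Koz}. Lemma~\ref{lem:xi} is a variant of
\cite[Lemma~3.3]{Kol2007}, whose proof uses, in the presence of a unit, the correction
$u\mapsto u+t(u\oo{1}u-u)$ that we apply in Lemma~\ref{lem:Vir}.
Matrix units are also built from a row and a column in \cite{Kol2007}.
The cocycle underlying Section~\ref{sec:nonsplit} appears for $i\ne j$ in
\cite[Proposition~3]{KK}, and Proposition~\ref{prop:sum} follows \cite[Proposition~5]{KK}.
Numbered references are to the arXiv versions.

The field $\Bbbk$ is algebraically closed of characteristic zero, $H=\Bbbk[\partial]$,
and all conformal algebras are associative.

\section{Preliminaries}

An associative conformal algebra is an $H$-module $E$ with a bilinear product
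$a\oo{\lambda}b=\sum_{k\ge0}\frac{\lambda^k}{k!}(a\oo{k}b)\in E[\lambda]$ such that
\begin{gather}
 (\partial a)\oo{\lambda}b=-\lambda(a\oo{\lambda}b),\qquad
 a\oo{\lambda}(\partial b)=(\partial+\lambda)(a\oo{\lambda}b), \label{eq:sesq}\\
 a\oo{\lambda}(b\oo{\mu}c)=(a\oo{\lambda}b)\oo{\lambda+\mu}c. \label{eq:assoc}
\end{gather}
The product $a\oo{0}b$ is associative in the ordinary sense. We abbreviate it to $ab$,
except for polynomials and matrices, where juxtaposition keeps its usual meaning.
We write $a(k)$ for the operator $c\mapsto a\oo{k}c$.
Comparing coefficients in \eqref{eq:assoc} gives
\begin{gather}
 (ab)\oo{\lambda}c=a(b\oo{\lambda}c),\qquad
 a\oo{\lambda}(bc)=(a\oo{\lambda}b)\oo{\lambda}c, \label{eq:zero}\\
 a\oo{1}(b\oo{k}c)=(a\oo{1}b)\oo{k}c+a(b\oo{k+1}c). \label{eq:one}
\end{gather}
For $\{a\oo{0}b\}=\sum_{k\ge0}\frac{(-\partial)^k}{k!}(a\oo{k}b)$,
the axioms \eqref{eq:sesq} and \eqref{eq:assoc} give
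\begin{equation}\label{eq:brace}
 \{a\oo{0}b\}\oo{\lambda}c=a\oo{\lambda}(bc),\qquad
 a\oo{\lambda}\{b\oo{0}c\}=\{(a\oo{\lambda}b)\oo{0}c\}.
\end{equation}

An element $e$ is an \emph{idempotent} if $e\oo{\lambda}e=e$. It is enough to
check that $ee=e$ and $e\oo{1}e=0$. Indeed, by \eqref{eq:zero} and \eqref{eq:one}
these two equalities imply
\begin{equation}\label{eq:power}
 e\oo{k+1}c=e\oo{1}(e\oo{k}c),\qquad c\in E,\ k\ge0,
\end{equation}
and we may take $c=e$.

An \emph{extension} of $C$ is a surjective homomorphism $\pi\colon E\to C$.
It \emph{splits} if it has a \emph{section}, that is, a homomorphism $s\colon C\to E$ with
$\pi s=\mathrm{id}$. It is \emph{null} if $M=\Ker\pi$ satisfies $M\oo{\lambda}M=0$;
then $M$ is a conformal $C$-bimodule. The Hochschild cohomology group $\mathcal H^2(C,M)$
enters only through the following fact.

\begin{theorem}[\cite{BKV,Dolg2007}]\label{thm:ext}
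Let $C$ be free as an $H$-module, and let $M$ be a conformal $C$-bimodule.
Then $\mathcal H^2(C,M)$ is in bijection with the equivalence classes of null extensions
of $C$ by $M$, and zero corresponds to the split extension.
\end{theorem}

\begin{example}
Let $Q\in M_n(\Bbbk[x])$, $\det Q\ne0$. We denote by $\Cend_{n,Q}$ the $H$-module
$M_n(\Bbbk[\partial,x])$ with the product
\begin{equation}\label{eq:sandwich}
 A\oo{\lambda}B=A(-\lambda,x)\,Q(x+\lambda)\,B(\partial+\lambda,x+\lambda).
\end{equation}
For the identity matrix $Q=I$ this is $\Cend_n$, and $\Cur_n$ is its subalgebra
$M_n(\Bbbk[\partial])$. The map $A\mapsto QA$ identifies $\Cend_{n,Q}$ with the right ideal
$Q\Cend_n$ of $\Cend_n$, which is the model used in \cite{KK}.
We use the model \eqref{eq:sandwich} throughout, and $e_{ij}$ denotes a matrix unit.
\end{example}

Semisimple means having no nonzero nilpotent ideals.

\begin{theorem}[\cite{Kol2006,BKL}]\label{thm:list}
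A semisimple conformal algebra with a FFR is isomorphic to a finite direct sum of algebras
$\Cur_n$ and $\Cend_{n,Q}$, where $Q=\diag(f_1,\dots,f_n)$ and
$f_1\mid\dots\mid f_n$ are monic polynomials.
\end{theorem}

The substitution $x\mapsto x+\alpha$ is an isomorphism from $\Cend_{n,Q(x)}$ to
$\Cend_{n,Q(x+\alpha)}$. Shifting each summand by a root of its first nonconstant $f_i$,
we may and do assume that \emph{every nonconstant $f_i$ vanishes at $0$}.

\section{Extensions of $\Cur_n$, $\Cend_n$, and $\Cend_{n,Q}$, $Q=\diag(1,\dots,1,x)$}

In this section, $\pi\colon E\to C$ is a null extension with kernel $M$.
The restriction of $a(k)$ to $M$ depends only on $\pi(a)$.

\begin{lemma}\label{lem:Euler}
Let $L_0,L_1,\dots$ be linear operators on a space $V$. Suppose that every vector is killed by
all but finitely many of them, and that
\begin{equation}\label{eq:L}
 (L_1-1)L_k=L_0L_{k+1},\qquad k\ge0.
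\end{equation}
Then $V=\bigoplus_{j\ge0}V_j$, where $V_j=\Ker(L_1-j)$, and $L_0V_j\subseteq V_{j+1}$.
In particular, $1+L_1$ is invertible.
\end{lemma}

\begin{proof}
The case $k=0$ reads $L_1L_0=L_0(L_1+1)$. It gives $L_0V_j\subseteq V_{j+1}$, and also
$(L_1-k)L_0^{k-1}L_k=L_0^{k-1}(L_1-1)L_k=L_0^kL_{k+1}$ for $k\ge1$. By induction,
\[
 L_1(L_1-1)\cdots(L_1-k)=L_0^kL_{k+1}.
\]
The right-hand side kills any given vector for large $k$, and the polynomial on the left has simple roots.
\end{proof}

If $u\in E$ and $u\oo{1}u-u\in M$, then \eqref{eq:one} shows that the operators
$L_k=u(k)$ satisfy \eqref{eq:L} on $M$.

\begin{lemma}\label{lem:idem}
Every idempotent of $C$ is the image of an idempotent of $E$.
\end{lemma}

\begin{proof}
Take any preimage $e$. Replacing it by $3e^2-2e^3$, as in an ordinary ring, we get $ee=e$.
Put $w=e\oo{1}e\in M$. Then $ew=w$ by \eqref{eq:zero}, and $w=we+ew$ by \eqref{eq:one},
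so $we=0$.

On $M$ we have $e(0)e(k)=e(k)$ and $e(1)e(k)=e(k+1)$. Also $e(0)\partial=\partial e(0)$ and
$e(1)\partial=\partial e(1)+e(0)$. Hence the operators $L_k=\partial\, e(k)$
satisfy \eqref{eq:L} on $M$, and Lemma~\ref{lem:Euler} provides $m\in M$ with
\[
 m+\partial(e\oo{1}m)=w.
\]
Multiplying this equality by $e$ on the left and on the right gives $em=m$ and $me=0$.
For $e'=e-\partial m$ we have
\[
 e'\oo{\lambda}e'=e\oo{\lambda}e+\lambda(m\oo{\lambda}e)-(\partial+\lambda)(e\oo{\lambda}m).
\]
The constant term is $e'$, and the coefficient of $\lambda$ is $w-m-\partial(e\oo{1}m)=0$.
Thus $e'$ is an idempotent.
\end{proof}

For an idempotent $e\in E$, the space $eEe$ is an ordinary algebra with unit $e$.
It is invariant under all $e(k)$. Indeed, for $r\in eEe$ we have
$e(e\oo{\lambda}r)=e\oo{\lambda}r$ and
$(e\oo{\lambda}r)e=e\oo{\lambda}(r\oo{-\lambda}e)=e\oo{\lambda}r$, because
$r\oo{\mu}e=r(e\oo{\mu}e)=r$.

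\begin{lemma}\label{lem:xi}
Let $e\in E$ be an idempotent, and let $g\in eEe$ satisfy $e\oo{1}g-e\in M$.
Then there is $m\in eMe$ such that $\xi=g+gm$ satisfies $e\oo{\lambda}\xi=\xi+\lambda e$.
\end{lemma}

\begin{proof}
We have $g\oo{k}c=g(e\oo{k}c)$ for all $c\in E$. Therefore $g\oo{1}g-g\in M$, and
$eMe=M\cap eEe$ is invariant under the operators $g(k)$. By Lemma~\ref{lem:Euler},
there is $m\in eMe$ with $m+g\oo{1}m=e-e\oo{1}g$. By \eqref{eq:one},
\[
 e\oo{1}(gm)=(e\oo{1}g)m+e(g\oo{1}m)=m+g\oo{1}m.
\]
So $e\oo{1}\xi=e$, and \eqref{eq:power} gives $e\oo{k}\xi=0$ for $k\ge2$.
\end{proof}

\begin{proposition}\label{prop:matrix}
Let $C$ be $\Cur_n$ or $\Cend_n$ with $n\ge1$, or $\Cend_{n,Q}$ with $Q=\diag(1,\dots,1,x)$
and $n\ge2$. Then $\pi$ splits.
\end{proposition}

\begin{proof}
Put $Q=I$ in the first two cases. Put $P=\Bbbk$ for $\Cur_n$ and $P=\Bbbk[x]$ otherwise,
so that $C=H\otimes M_n(P)$ with the product \eqref{eq:sandwich}.
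Since $Q_{11}=1$, the matrix $e_{11}$ is an idempotent of $C$. Lift it to an idempotent $e\in E$.
Choose preimages $a_j\in eE$ of $e_{1j}$ and $b_i\in Ee$ of $e_{i1}$.
Then $a_jb_i\in eEe$ is a preimage of $Q_{ji}e_{11}$.

If $P=\Bbbk[x]$, apply Lemma~\ref{lem:xi} to a preimage $g\in eEe$ of $xe_{11}$ to get $\xi=g+gm$.
When $Q_{nn}=x$, take $g=a_nb_n$ and replace $b_n$ by $b_n+b_nm$, so that $a_nb_n=\xi$.
For $f\in P$, evaluate $f(\xi)$ in the algebra $eEe$; for a constant $f$ this means $fe$.
By \eqref{eq:zero} and induction on $\deg f$,
\begin{equation}\label{eq:shift}
 e\oo{\lambda}(f(\xi)c)=f(\xi+\lambda e)(e\oo{\lambda}c),\qquad c\in E.
\end{equation}

Now $a_jb_i=Q_{ji}(\xi)+m_{ji}$ with $m_{ji}\in eMe$, and $m_{nn}=0$ if $Q_{nn}=x$.
Replace all $b_i$ simultaneously by $b_i-\sum_kb_km_{ki}$, the sum being over those $k$ with $Q_{kk}=1$.
Since $M\oo{\lambda}M=0$, this removes $m_{ji}$ whenever $Q_{jj}=1$ and leaves the other
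$m_{ji}$ unchanged. If $Q_{nn}=x$, we then replace $a_n$ by $a_n-\sum_{k<n}m_{nk}a_k$,
which removes the remaining terms $m_{ni}$. Thus we may assume that
\begin{equation}\label{eq:Gram}
 a_jb_i=Q_{ji}(\xi),\qquad 1\le i,j\le n.
\end{equation}

Put $\hat a_j=\{e\oo{0}a_j\}$. This is again a preimage of $e_{1j}$, and \eqref{eq:brace} gives
\[
 e\oo{\lambda}\hat a_j=\hat a_j,\qquad \hat a_j\oo{\lambda}c=e\oo{\lambda}(a_jc).
\]
Define an $H$-linear map $s\colon C\to E$ by
\[
 s(fe_{ij})=b_i\,f(\xi)\,\hat a_j,\qquad f\in P.
\]
Then $\pi s=\mathrm{id}$. For $f,h\in P$, relations \eqref{eq:zero}, \eqref{eq:Gram},
and \eqref{eq:shift} give
\begin{align*}
 s(fe_{ij})\oo{\lambda}s(he_{kl})
 &=b_if(\xi)\bigl(e\oo{\lambda}(a_jb_k\,h(\xi)\,\hat a_l)\bigr)\\
 &=b_i\,f(\xi)\,Q_{jk}(\xi+\lambda e)\,h(\xi+\lambda e)\,\hat a_l
 =s\bigl((fe_{ij})\oo{\lambda}(he_{kl})\bigr).
\end{align*}
By \eqref{eq:sesq}, $s$ is a homomorphism.
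\end{proof}

The algebra $\Cend_{1,x}$ has no nonzero idempotents, so we lift its generator instead.

\begin{lemma}\label{lem:Vir}
If $v\in C$ satisfies $v\oo{\lambda}v=v^2+\lambda v$, then $v$ has a preimage $u\in E$ with
$u\oo{\lambda}u=u^2+\lambda u$.
\end{lemma}

\begin{proof}
For a preimage $u$ of $v$, put
\[
 \varphi_u=u\oo{\lambda}u-u^2-\lambda u\in M[\lambda],\qquad
 \Theta=u(1)-1-u(0)\frac{d}{d\lambda}\colon E[\lambda]\to E[\lambda].
\]
The constant term of $\varphi_u$ is zero, and its coefficient of $\lambda$ is $w=u\oo{1}u-u\in M$.
The operators $L_k=u(k)$ on $M$ and the operator $\Theta$ on $M[\lambda]$ do not depend
on the choice of $u$. Lemma~\ref{lem:Euler} gives $M=\bigoplus_jV_j$.
Since $L_1L_0-L_0L_1=L_0$, the operator $\Theta$ commutes with $\lambda+L_0$ on $M[\lambda]$.
Every element of $M[\lambda]$ is uniquely a sum $\sum_k(\lambda+L_0)^km_k$ with $m_k\in M$.
Hence
\begin{equation}\label{eq:eigen}
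 M[\lambda]=\bigoplus_{j,k\ge0}(\lambda+L_0)^kV_j,
 \qquad \Theta=j-1\ \text{ on }\ (\lambda+L_0)^kV_j.
\end{equation}

We first choose $u$ so that $\Theta\varphi_u=0$. By \eqref{eq:one},
$w\oo{\lambda}c=\Theta(u\oo{\lambda}c)$ for all $c\in E$. Taking $c=w$ and $c=u$, we get
\[
 \Theta(u\oo{\lambda}w)=0,\qquad
 w\oo{\lambda}u=\Theta(\varphi_u+\lambda u+u^2)\equiv\Theta\varphi_u+\lambda w,
\]
where $\equiv$ means equality up to a term independent of $\lambda$. For $t\in\Bbbk$, it follows that
\[
 \varphi_{u+tw}\equiv\varphi_u+t(u\oo{\lambda}w+w\oo{\lambda}u-\lambda w)
 \equiv\varphi_u+t(u\oo{\lambda}w+\Theta\varphi_u).
\]
The first and the last expressions are equal, since both vanish at $\lambda=0$:
the constant term of $\Theta\varphi_u$ is $-uw$. Applying $\Theta$, we obtain
\begin{equation}\label{eq:step}
 \Theta\varphi_{u+tw}=(1+t\Theta)\,\Theta\varphi_u.
\end{equation}
By \eqref{eq:eigen}, $\Theta\varphi_u$ is a finite sum of eigenvectors of $\Theta$ with
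nonzero eigenvalues. If $\theta$ is one of these eigenvalues, then replacing $u$ by
$u-\theta^{-1}w$ removes the corresponding component and only rescales the others.
After finitely many such steps, $\Theta\varphi_u=0$.

Now $\varphi_u=\sum_k(\lambda+L_0)^km_k$ with all $m_k\in V_1$, by \eqref{eq:eigen}.
Setting $\lambda=0$ gives $\sum_kL_0^km_k=0$. Since $L_0^km_k\in V_{k+1}$, each term is zero.
It remains to see that $L_0$ is injective on $V_j$ for $j\ge1$. If $m\in M$ and $L_0m=0$,
then by \eqref{eq:zero}
\[
 0=u\oo{\lambda}(um)=(u^2+\lambda u)\oo{\lambda}m=(\lambda+L_0)(u\oo{\lambda}m).
\]
Looking at the leading coefficient, we get $u\oo{\lambda}m=0$, and in particular $L_1m=0$.
This proves the injectivity. Hence all $m_k$ vanish, and $\varphi_u=0$.
\end{proof}

\begin{theorem}\label{thm:simple}
For every $n\ge1$, the algebras $\Cur_n$, $\Cend_n$, and $\Cend_{n,Q}$,
$Q=\diag(1,\dots,1,x)$, split in every null extension.
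\end{theorem}

\begin{proof}
By Proposition~\ref{prop:matrix}, only $C=\Cend_{1,x}$ is left. In the model \eqref{eq:sandwich},
it has the $H$-basis $x^i$, $i\ge0$, with $x^i\oo{\lambda}x^j=x^i(x+\lambda)^{j+1}$.
The element $v=1$ satisfies $v\oo{\lambda}v=v^2+\lambda v$ and $v^{i+1}=x^i$.
Take $u$ from Lemma~\ref{lem:Vir}. By \eqref{eq:zero},
$u\oo{\lambda}(uc)=(u+\lambda)(u\oo{\lambda}c)$ for $c\in E$, and induction gives
$u^{i+1}\oo{\lambda}u^{j+1}=u^{i+1}(u+\lambda)^{j+1}$.
So the $H$-linear map $x^i\mapsto u^{i+1}$ is a section.
\end{proof}

\section{Non-split extensions inside $\Cend_{2N}$}\label{sec:nonsplit}

Let $C$ be a direct sum as in Theorem~\ref{thm:list}, with the normalization made after
that theorem. Place the matrices of all summands along the diagonal of one matrix
$Q=\diag(f_1,\dots,f_N)$, using an identity block for each current summand.
Then $C$ is a block-diagonal subalgebra of $\Cend_{N,Q}$. It contains every $e_{ii}$,
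and it contains $\Bbbk[x]e_{ii}$ whenever $f_i$ is nonconstant.

\begin{proposition}\label{prop:nonsplit}
If $\deg\det Q\ge2$, then $C$ has a non-split null extension that embeds in $\Cend_{2N}$.
\end{proposition}

\begin{proof}
Either there are $i\ne j$ with $f_i(0)=f_j(0)=0$, or some $f_i$ has degree at least $2$.
In the second case put $j=i$. Let $\varepsilon$ be a central variable with $\varepsilon^2=0$,
and let
\[
 E=C\oplus\varepsilon M_N(\Bbbk[\partial,x])
\]
have the product \eqref{eq:sandwich} with $Q+\varepsilon e_{ij}$ in place of $Q$.
The map $A\mapsto(Q+\varepsilon e_{ij})A$ preserves products and is injective, as $\det Q\ne0$.
It embeds $E$ in $\Cend_N\otimes\,\Bbbk[\varepsilon]$, which becomes a subalgebra of $\Cend_{2N}$
when $\varepsilon$ is represented by a nonzero nilpotent $2\times2$ matrix.
Thus $E$ is associative, and setting $\varepsilon=0$ makes it a null extension of $C$.

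Suppose $A\mapsto A+\varepsilon\psi(A)$ is a section. Then, with products taken in $\Cend_{N,Q}$,
\begin{equation}\label{eq:psi}
 \psi(A\oo{\lambda}B)=\psi(A)\oo{\lambda}B+A\oo{\lambda}\psi(B)
 +A(-\lambda,x)\,e_{ij}\,B(\partial+\lambda,x+\lambda).
\end{equation}

If $i\ne j$, take $A=e_{ii}$ and $B=e_{jj}$. Then $A\oo{\lambda}B=0$, and the $(i,j)$ entry of
\eqref{eq:psi} has the form $0=h_1f_j(x+\lambda)+f_i(x+\lambda)h_2+1$ with polynomials $h_1,h_2$.
Setting $\lambda=-x$ gives $0=1$.

If $i=j$, write $f=f_i=x^d+\alpha x^{d-1}+\cdots$, where $d\ge2$. For $p\in\Bbbk[x]$, let
$\tau(p)\in\Bbbk[\partial,x]$ be the $(i,i)$ entry of $\psi(pe_{ii})$. For $A=pe_{ii}$ and
$B=e_{ii}$, the $(i,i)$ entry of \eqref{eq:psi} has the form
\[
 \tau\bigl(p(x)f(x+\lambda)\bigr)=f(x+\lambda)\,h+p(x),\qquad h\in\Bbbk[\partial,x,\lambda],
\]
where $\tau$ is applied to each coefficient in $\lambda$. The left-hand side has degree at most $d$
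in $\lambda$, so $h$ does not depend on $\lambda$. The coefficients of $\lambda^d$ give $h=\tau(p)$.
Since $d\ge2$, the coefficients of $\lambda^{d-1}$ give
$\tau((dx+\alpha)p)=(dx+\alpha)\tau(p)$ for all $p$. Hence $\tau$ is $\Bbbk[x]$-linear.
But for $p=1$ the constant terms give $\tau(f)=f\tau(1)+1$, a contradiction.
\end{proof}

\section{Conclusion}

It remains to pass from simple algebras to direct sums.

\begin{proposition}\label{prop:sum}
Let $C_1$ be $\Cur_n$ or $\Cend_n$. If $C_0$ splits in every null extension,
then so does $C_0\oplus C_1$.
\end{proposition}

\begin{proof}
Let $\pi\colon E\to C_0\oplus C_1$ be a null extension. Theorem~\ref{thm:simple}, applied to
$\pi^{-1}(C_1)$, gives a section $s_1\colon C_1\to E$ over $C_1$. Let $e=s_1(I)$.
By \eqref{eq:sesq} and \eqref{eq:assoc},
\[
 E_0=\{a\in E\mid e\oo{\lambda}a=a\oo{\lambda}e=0\}
\]
is a subalgebra, and clearly $\pi(E_0)\subseteq C_0$. Conversely, let $\pi(a)\in C_0$.
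The element $a'=a-ea$ satisfies $e\oo{\lambda}a'=0$ by \eqref{eq:zero}.
Then $a'-\{a'\oo{0}e\}$ lies in $E_0$ by \eqref{eq:brace}, and its image is $\pi(a)$.
So $E_0\to C_0$ is a null extension, and it has a section $s_0$.

The algebra $s_1(C_1)$ is spanned over $H$ by elements $b$ with $b=eb=be$.
For such $b$ and for $a\in E_0$, we have
$a\oo{\lambda}b=(a\oo{\lambda}e)\oo{\lambda}b=0$ and $b\oo{\lambda}a=b(e\oo{\lambda}a)=0$.
Therefore $s_0+s_1$ is a section of $\pi$.
\end{proof}

\begin{theorem}[Kolesnikov, Kozlov]\label{thm:main}
For a semisimple associative conformal algebra $C$ with a FFR, the following are equivalent:
\begin{itemize}
 \item[(i)] $C$ splits in every extension with a nilpotent kernel;
 \item[(ii)] $\mathcal H^2(C,M)=0$ for every conformal $C$-bimodule $M$;
 \item[(iii)] $C$ splits in every null extension that has a FFR;
 \item[(iv)] $C$ is isomorphic to a direct sum of algebras $\Cur_n$, algebras $\Cend_n$
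 (of arbitrary sizes), and at most one algebra $\Cend_{n,Q}$, $Q=\diag(1,\dots,1,x)$, $n\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:list}, $C$ is free over $H$. So, by Theorem~\ref{thm:ext}, (ii) says that
every null extension of $C$ splits. This gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

If (iii) holds, then $\deg\det Q\le1$ by Proposition~\ref{prop:nonsplit}.
Hence all $f_i$ equal $1$, except possibly one that equals $x$.
By the divisibility condition, this one is the last in its block. This is (iv).

Assume (iv). By Theorem~\ref{thm:simple} and repeated use of Proposition~\ref{prop:sum},
every null extension of $C$ splits. Let $E\to C$ have a nilpotent kernel $R\ne0$, and let $R^2$
be the ideal spanned by all $a\oo{k}b$ with $a,b\in R$. The null extension $E/R^2\to C$ has a section.
The preimage in $E$ of the image of this section is an extension of $C$ with kernel $R^2$,
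whose nilpotency index is smaller than that of $R$. Induction on this index proves (i).
\end{proof}

In particular, the radical of a conformal algebra with a FFR splits off whenever the
semisimple quotient is as in (iv). Every other semisimple algebra with a FFR is the
quotient of an algebra with a FFR by a radical that does not split off.

\begin{remark}
Semisimplicity is assumed in the abstract of \cite{KK} and in the paragraphs preceding
\cite[Theorem~6]{KK}, though it is not repeated in that statement. It cannot be omitted.
The algebra $He_{11}+He_{12}\subset\Cur_2$ is not semisimple, yet it splits in every null extension,
and hence in every extension with a nilpotent kernel.
Indeed, lift $e_{11}$ to an idempotent $e$, take a preimage $a$ of $e_{12}$, and put
$b=\{e\oo{0}(a-\{a\oo{0}e\})\}$. Then $b$ is a preimage of $e_{12}$, and \eqref{eq:brace} gives
$e\oo{\lambda}b=b$ and $b\oo{\lambda}e=0$. Consequently
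$b\oo{\lambda}b=(b\oo{\lambda}e)\oo{\lambda}b=0$, so $e$ and $b$ define a section.
\end{remark}

\end{document}
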